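# A Short Proof of the Optimal Memory-Rate Trade-off for Non-uniform Caching with Two Files under Uncoded Placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahraei, Quinton and Gastpar determined the optimal expected delivery rate of centralized coded caching with $K$ users, two files of arbitrary popularities and uncoded placement. Their proof uses a nested sub-packetization, two layers of MDS codes, binomial convolution identities and a case analysis for memory-sharing. We give a proof that needs none of these. One explicit additive map is applied twice to each file, once for each group of users with a common request. After that, the server proceeds as if there were only two users. The scheme works over every finite field, including the binary field, and treats integer and non-integer cache allocations alike.

## I. Introduction

In coded caching [2], users store parts of a library before making their requests, and a server then satisfies all the requests with one broadcast. A popular file deserves more cache than an unpopular one. Unequal allocations, however, produce subfiles that differ in size and in the number of users who know them, and the usual multicast messages no longer fit together.

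For two files, Sahraei, Quinton and Gastpar [1, Theorem 3] overcame this difficulty and found the exact expected rate under uncoded placement. This paper gives a short, self-contained proof of their theorem.

### A. Related Work

The placement we use is that of Maddah-Ali and Niesen [2], with a separate parameter for each file. Yu, Maddah-Ali and Avestimehr [4] settled the case of uniform popularities by choosing one *leader* for each requested file. Their delivery extends to unequal subfiles if every multicast message is padded with zeros. Deng and Dong [6] showed that this is optimal for two users, but that it may leave a gap to the lower bound when there are more users and requests are repeated.

The scheme in [1] compresses each file with a collection of MDS codes, and then delivers both compressed files to every user with a further MDS code. For equal allocations, this two-step design appears earlier, with random linear codes, in the work of Wan, Tuninetti and Piantanida [3]. We keep from [1], [3] the idea that every user decodes both compressed files.

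Our compression map also has a precedent. Its entries are the single-file parts of the multicast messages of [2], [4]. Zhang and Tian [5] observed, in the setting of coded placement, that these parts can replace MDS parities. Our converse is the two-file case of the argument in [1], which builds on [4] (see also [3]). We have only shortened it.

### B. Our Contributions

The step that is new, to our knowledge, is the second application of the compression map. A user who did not request a file knows the compressed file in the same pattern in which it knew the original. The map can therefore be applied again, this time on behalf of those users. This has three consequences.

- Decodability follows from one elementary lemma. No MDS code, large field or nested labeling is needed.
- The length of the message can be read off its definition, and it equals a two-user lower bound. No binomial sums have to be evaluated.
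- The delivery works for every placement that is symmetric in the users. Non-integer allocations therefore need no separate analysis.

Sections II and III fix the notation and the model, and Section IV gives an example. Sections V and VI describe the placement and the delivery. Section VII proves the converse, and Section VIII deduces the theorem. The Appendix, on which the proof does not depend, treats the particular algorithm named in [1, Theorem 3].

## II. Notation

Let $[K]=\{1,\dots,K\}$. We write $T+j$ for $T\cup\{j\}$ and $T-j$ for $T\setminus\{j\}$. Entropy in base $q$ is denoted by $H_q$.

For integers $0\le n\le K$, let $g_m(n)=\binom{K-m}{n}/\binom{K}{n}$, so that

$$
g_1(n)=\frac{K-n}{K},\qquad g_2(n)=\frac{(K-n)(K-n-1)}{K(K-1)}.
$$

Thus $g_m(n)$ is the probability that an $m$-subset and an $n$-subset of $[K]$ are disjoint, when either one is fixed and the other is uniformly random. Extend $g_1$ and $g_2$ to the real interval $[0,K]$ by linear interpolation. Their slopes on $[n,n+1]$ are $-\frac1K$ and $-\frac{2(K-n-1)}{K(K-1)}$, so both functions are convex and non-increasing.

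A *symmetric family* on $U\subseteq[K]$ is a list $x=(x_T)_{T\subseteq U}$ of vectors over $\mathbb F_q$, possibly empty, in which the length of $x_T$ depends only on $|T|$. For $k\in U$, we write

$$
x\langle k\rangle=(x_T)_{T\ni k}.
$$

A list of vectors is identified with its concatenation in a fixed order.

## III. Model Description and Problem Statement

The model is that of [1], except that $\mathbb F_q$ may be any finite field. A server holds two independent files $W_1,W_2$, each uniform on $\mathbb F_q^F$. The placement is uncoded: the cache $Z_k$ of user $k\in[K]$ consists of at most $MF$ of the file symbols, where $0\le M\le 2$.

Each user $k$ then requests a file $W_{d_k}$. The requests are independent, with $\mathbb P(d_k=i)=p_i$, and we label the files so that $p_1\ge p_2$. Let $\Omega_i=\{k:d_k=i\}$. The server broadcasts a message $X_{\mathbf d}$, and every user $k$ must recover $W_{d_k}$ without error from $X_{\mathbf d}$, $Z_k$ and $\mathbf d$.

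The delivery rate is $R_{\mathbf d}=H_q(X_{\mathbf d})/F$. We seek the smallest possible value $\bar R^*$ of $\limsup_{F\to\infty}\mathbb E R_{\mathbf d}$. The answer involves the function

$$
\begin{aligned}
\bar R_{t_1,t_2}={}&p_1^K g_1(t_1)+p_2^K g_1(t_2)\\
&+(1-p_1^K-p_2^K)\max\{g_1(t_1)+g_2(t_2),\;g_2(t_1)+g_1(t_2)\},
\end{aligned}
\tag{1}
$$

which is the function of the same name in [1]. If $K=1$, only one file is ever requested. In that case the last term of (1) is omitted, as is everything below that involves two users.

## IV. Motivating Example: Four Users

Consider the example of [1], with $K=4$, $M=3/4$ and $\mathbf d=(1,1,1,2)$. Split $W_1$ into six subfiles $A_{jk}$ of length $F/6$, one for each pair of users. Split $W_2$ into four subfiles $B_k$ of length $F/4$. Each user stores the subfiles that carry its index.

The server sends

$$
A_{12}+A_{13}+A_{23},\qquad
\begin{bmatrix}B_1+B_2\\ B_1+B_3\end{bmatrix},\qquad
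\begin{bmatrix}A_{14}+A_{24}\\ A_{14}+A_{34}\end{bmatrix}+B_1,
$$

where $B_1$ is padded with zeros in the last sum.

Users 1, 2 and 3 obtain $B_1$ from their caches and the second part, and cancel it from the third. The three sums of subfiles of $W_1$ then give each of them its three missing subfiles. User 4 cancels the subfiles of $W_1$ from the third part, obtains $B_1$, and then finds $B_2$ and $B_3$. The rate is $\frac16+\frac12+\frac13=1$, as in [1].

## V. The Placement Strategy

Fix real numbers $t_1,t_2\in[0,K]$ with $t_1+t_2=KM$. For integers $0\le n\le K$, let $\lambda_{i,n}=\max\{0,1-|t_i-n|\}$. These are the weights of linear interpolation at $t_i$, so

$$
\sum_n\lambda_{i,n}=1,\qquad \sum_n n\lambda_{i,n}=t_i,\qquad \sum_n\lambda_{i,n}\,g_m(n)=g_m(t_i).
$$

Split $W_i$ into subfiles $(W_{i,T})_{T\subseteq[K]}$. Each nonempty $T$ receives $\lfloor\lambda_{i,|T|}F/\binom{K}{|T|}\rfloor$ symbols, and $T=\emptyset$ receives the rest. This makes $W_i$ a symmetric family on $[K]$. User $k$ stores

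$$
Z_k=(W_1\langle k\rangle,\,W_2\langle k\rangle),
$$

which has at most $\sum_{i,n}\lambda_{i,n}Fn/K=MF$ symbols.

Let $\alpha_i$ be the fraction of $W_i$ that a given user does not store. Let $\beta_i$ be the fraction that neither of two given users stores. By symmetry, these fractions do not depend on the choice of users. Rounding moves fewer than $2^K$ symbols of each file, so

$$
\alpha_i\to g_1(t_i),\qquad \beta_i\to g_2(t_i)\qquad\text{as }F\to\infty.
\tag{2}
$$

## VI. Delivery Strategy

Choose a leader $u_i$ in each nonempty $\Omega_i$. For a symmetric family $x$ on a set $U\supseteq\Omega_i$, define

$$
(D_ix)_T=x_T+\sum_{j\in T\cap\Omega_i}x_{T-j+u_i},\qquad T\subseteq U-u_i.
\tag{3}
$$

All indices in (3) have the same size, so the sum is well defined and has the same length as $x_T$. In particular, $D_ix$ is again a symmetric family, now on $U-u_i$.

**Lemma 1.** *Let $x$ be a symmetric family on $U\supseteq\Omega_i$.*

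*(a) If $k\in\Omega_i$, then $D_ix$ and $x\langle k\rangle$ determine $x$.*

*(b) If $k\in U\setminus\Omega_i$, then $x\langle k\rangle$ determines $(D_ix)\langle k\rangle$.*

*Proof.* (a) Every index under the summation sign in (3) contains $u_i$. Hence $D_ix$ and $x\langle u_i\rangle$ determine every $x_T$ with $u_i\notin T$, which settles the case $k=u_i$.

For any other $k\in\Omega_i$, it now suffices to recover $x\langle u_i\rangle$. The missing entries are the $x_S$ with $u_i\in S$ and $k\notin S$. Take $T=S-u_i+k$ in (3). The term with $j=k$ is $x_S$, and every other term has an index containing $k$. So $x_S$ is found by subtraction.

(b) If $k\in T\setminus\Omega_i$, then every index in (3) contains $k$. ∎

Put $W_i^*=D_iW_i$. If only $W_i$ is requested, the server sends $W_i^*$. If both files are requested, it sends

$$
X_{\mathbf d}=\Big(D_2W_1^*,\quad D_1W_2^*,\quad W_1^*\langle u_2\rangle+W_2^*\langle u_1\rangle\Big),
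\tag{4}
$$

where the shorter vector in the last sum is padded with zeros. Here $D_2W_1^*$ is defined because $W_1^*$ is a symmetric family on $[K]-u_1\supseteq\Omega_2$, and likewise for $D_1W_2^*$.

### A. Correctness

If only one file is requested, every user decodes it by Lemma 1(a). Otherwise, since (4) treats the two files alike, it suffices to consider a user $k\in\Omega_1$.

*Decoding Step 1.* As $k\notin\Omega_2$, the user computes $W_2^*\langle k\rangle$ from its cache by Lemma 1(b). Together with $D_1W_2^*$, this gives $W_2^*$ by Lemma 1(a).

*Decoding Step 2.* The user subtracts $W_2^*\langle u_1\rangle$ from the third part of (4) and obtains $W_1^*\langle u_2\rangle$. Together with $D_2W_1^*$, this gives $W_1^*$ by Lemma 1(a), applied with $u_2$ in place of $k$.

*Decoding Step 3.* From $W_1^*=D_1W_1$ and the cached $W_1\langle k\rangle$, the user recovers $W_1$ by Lemma 1(a).

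### B. Expected Achievable Rate

**Theorem 1.** *For all real $t_1,t_2\in[0,K]$ with $t_1+t_2=KM$, the above strategy achieves the expected rate $\bar R_{t_1,t_2}$.*

*Proof.* The map $D_i$ drops the indices that contain $u_i$ and preserves the length at every other index. Therefore:

- $W_1^*$ has length $\alpha_1F$, since its indices are the sets avoiding $u_1$;
- $D_2W_1^*$ has length $\beta_1F$, since its indices are the sets avoiding both leaders;
- $W_1^*\langle u_2\rangle$ has length $(\alpha_1-\beta_1)F$, since its indices avoid $u_1$ and contain $u_2$.

The same holds with the files exchanged. So the rate is at most $\alpha_i$ if only $W_i$ is requested, which happens with probability $p_i^K$. Otherwise it is at most

$$
\beta_1+\beta_2+\max\{\alpha_1-\beta_1,\ \alpha_2-\beta_2\}
=\max\{\alpha_1+\beta_2,\ \beta_1+\alpha_2\}.
\tag{5}
$$

Take the expectation over $\mathbf d$ and apply (2). ∎

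## VII. Converse Bound for Uncoded Placement

**Theorem 2.** *For every $F$ and every scheme with uncoded placement, there are $t_1,t_2\in[0,K]$ with $t_1+t_2\le KM$ such that $\mathbb ER_{\mathbf d}\ge\bar R_{t_1,t_2}$.*

*Proof.* Choose a position in $W_i$ uniformly at random, and let $T_i$ be the set of users who store the symbol in that position. Put $t_i=\mathbb E|T_i|$. The caches hold $(t_1+t_2)F$ symbols in total, so $t_1+t_2\le KM$.

Fix $\mathbf d$ and users $u\in\Omega_1$, $v\in\Omega_2$. Let $Y$ consist of $Z_u$ and the symbols of $W_2$ in $Z_v$. From $X_{\mathbf d}$ and $Y$, the decoder of $u$ yields $W_1$. All of $Z_v$ is then known, so the decoder of $v$ yields $W_2$. Hence $H_q(X_{\mathbf d})\ge H_q(W_1,W_2\mid Y)$. The right side is the number of symbols outside $Y$, so

$$
R_{\mathbf d}\ge\mathbb P(u\notin T_1)+\mathbb P(\{u,v\}\cap T_2=\emptyset).
\tag{6}
$$

Suppose that both files are requested with positive probability, and draw $\mathbf d$ conditioned on this event. Then draw $u$ and $v$ uniformly from $\Omega_1$ and $\Omega_2$. The law of $\mathbf d$ is invariant under permutations of the users, so $(u,v)$ is a uniformly random pair of distinct users. Averaging (6) and applying Jensen's inequality gives

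$$
\mathbb E[R_{\mathbf d}\mid\text{both files requested}]
\ge\mathbb E\,g_1(|T_1|)+\mathbb E\,g_2(|T_2|)
\ge g_1(t_1)+g_2(t_2).
$$

Exchanging the files bounds the same conditional expectation from below by $g_2(t_1)+g_1(t_2)$.

If everyone requests $W_i$, then $R_{\mathbf d}\ge H_q(W_i\mid Z_u)/F=\mathbb P(u\notin T_i)$ for every user $u$. Averaging over $u$ gives $R_{\mathbf d}\ge g_1(t_i)$. Weighting the three cases by their probabilities yields (1). ∎

## VIII. Optimality Result

**Theorem 3** (Sahraei, Quinton and Gastpar [1]). *For every $K\ge1$, every $M\in[0,2]$ and all popularities $p_1\ge p_2$, the optimal expected rate under uncoded placement is*

$$
\bar R^*=\min_{\substack{0\le t_2\le t_1\le K\\ t_1+t_2=KM}}\bar R_{t_1,t_2}.
$$

*Over every finite field, it is attained by the strategy of Sections V and VI at a minimizing pair $(t_1,t_2)$.*

*Proof.* The minimum exists by continuity and is achievable by Theorem 1.

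For the lower bound, start from the pair given by Theorem 2. Increase its entries within $[0,K]$ until $t_1+t_2=KM$. This does not increase (1), because $g_1$ and $g_2$ are non-increasing. If now $t_1<t_2$, exchange them, which changes (1) by $(p_1^K-p_2^K)(t_1-t_2)/K\le0$. The resulting pair lies in the domain of the minimum. ∎

*Remark 1.* Section VI uses the particular subfile lengths only through (2). For any placement by symmetric families, (6) and its mirror image give exactly the right side of (5). The message (4) is therefore optimal for each such placement, each request vector containing both files, and each finite $F$.

## IX. Concluding Remarks

With two users and different requests, the server sends the symbols that neither user stores, and then the sum of what each needs from the other's cache. The message (4) has the same three parts, with the lengths they would have if the two leaders were the only users. The maps $D_1$ and $D_2$ make those parts decodable by the other $K-2$ users at no cost in length. This explains why a converse that looks at only two users is tight.

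## Appendix: The Algorithm of Sahraei, Quinton and Gastpar

Theorem 3 of [1] also states that Algorithm 3 of that paper attains $\bar R^*$. For completeness we verify this, with one necessary correction.

*Integer points $r_1\ge r_2$.* The algorithm splits each file into equal subfiles labeled by the pairs $\tau_2\subseteq\tau_1\subseteq[K]$ with $|\tau_i|=r_i$. A subfile of $W_i$ is stored by the users in $\tau_i$. If only $W_i$ is requested, one MDS code gives the rate $g_1(r_i)$.

Otherwise, the subfiles of $W_i$ are grouped by the value of $(\tau_1\setminus\Omega_i,\tau_2\setminus\Omega_i)$. Permutations of $\Omega_i$ preserve each group, so all users in $\Omega_i$ miss equally many of its subfiles. The group is replaced by that many MDS parities, from which these users can decode it.

Counting the subfiles missed by $u_i$ shows that the parities have total length $g_1(r_i)F$. A user $\ell\notin\Omega_i$ stores each group entirely or not at all. Counting the subfiles missed by both $u_i$ and $\ell$ shows that the groups $\ell$ lacks have parities of total length $g_2(r_i)F$. An outer MDS code therefore delivers all parities to all users at the rate

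$$
\max\{g_1(r_1)+g_2(r_2),\ g_2(r_1)+g_1(r_2)\}.
\tag{7}
$$

*Other points $t_1\ge t_2$.* The algorithm cuts the unit grid square containing $(t_1,t_2)$ along its diagonal of slope $-1$. It then shares memory among the vertices of the triangle containing the point, ignoring vertices of weight zero. Both arguments of (7) are affine on the square, so this attains (1) whenever their difference does not take both signs at the vertices. That difference is

$$
\frac{(r_1-r_2)(K-r_1-r_2)}{K(K-1)}.
$$

If $\lfloor t_1\rfloor>\lfloor t_2\rfloor$, the factor $r_1-r_2$ is non-negative at all vertices, and the factor $K-r_1-r_2$ takes at most two consecutive integer values. The condition therefore holds.

If $\lfloor t_1\rfloor=\lfloor t_2\rfloor=r$, it can fail. For example, when $K=2$ and $M=p_1=1/2$, the unique minimizer is $(\frac12,\frac12)$ and $\bar R^*=1$. The prescribed sharing between $(1,0)$ and $(0,1)$ gives $9/8$.

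In this case one should use the triangle with vertices $(r,r)$, $(r+1,r)$ and $(r+1,r+1)$. It contains $(t_1,t_2)$, and the difference vanishes at two of its vertices. With this change, the algorithm attains $\bar R^*$ for all parameters.
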